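\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}

\title{Infinitely many exotic rational homology balls with three handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $k\geq 1$ we construct infinitely many framed knots in $S^1\times S^2$ of winding number $4k$ whose traces are homeomorphic and pairwise non-diffeomorphic. These traces are rational homology balls with one $0$--handle, one $1$--handle and one $2$--handle, which is the fewest handles such a family can have.

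The manifolds differ by a twist about a Klein bottle, which we detect with Seiberg--Witten invariants in a double cover. A once-punctured torus lets us destroy the symmetry of the boundary without adding handles. We do not decide the case of winding number one, that of Mazur manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The {\em trace} of a framed knot $K$ in $S^1\times S^2$ is the $4$--manifold obtained from $S^1\times B^3$ by attaching a $2$--handle along $K$. If $K$ has winding number $n\geq 1$, its trace is a rational homology ball with fundamental group $\Z/n$. When $n=1$ the trace is contractible and is called a {\em Mazur manifold} \cite{mazur}. A collection of smooth $4$--manifolds is an {\em exotic family} if its members are all homeomorphic and no two are diffeomorphic. Here diffeomorphisms may do anything on the boundary.

How simple can the members of an exotic family be? Akbulut found a Mazur manifold with two smooth structures that differ relative to the boundary \cite{akbulut}, and Gompf found a contractible manifold with infinitely many \cite{gompf}. In each case the underlying smooth manifolds are diffeomorphic. Akbulut--Ruberman turn such relative examples into exotic families by attaching an invertible homology cobordism \cite{ar}, but this does not control the number of handles. Hayden--Mark--Piccirillo produced the first exotic pairs of Mazur manifolds \cite{hmp}, and Nahm later distinguished such pairs with Khovanov homology \cite{nahm}. Nakamura obtained an infinite exotic family of $0$--traces of knots in $S^3$ \cite{nakamura}; these have $b_2=1$, and his construction is a surgery on a torus that generates the second homology. So with $b_2=0$, this work gives infinite families without control of the handles, and pairs with the fewest possible handles. We address the gap between them.

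\begin{question}\label{q:main}
Is there an infinite exotic family of traces of knots in $S^1\times S^2$ of non-zero winding number?
\end{question}

Section~\ref{sec:notation} fixes conventions and states the results from the literature that we use.

\subsection{Infinite exotic families of traces}
The answer to Question~\ref{q:main} is yes.

\begin{thm}\label{thm:main}
For every $k\geq 1$ there are infinitely many framed knots in $S^1\times S^2$ of winding number $4k$ whose traces are homeomorphic and pairwise non-diffeomorphic.
\end{thm}

\begin{proof}
In Section~\ref{sec:knots} we construct manifolds $W_m$, $m\in\Z$. By Proposition~\ref{prop:traces} they are homeomorphic traces of knots of winding number $4k$. By Proposition~\ref{prop:distinct} each diffeomorphism type occurs among them only finitely often. Choose one from each type.
\end{proof}

\begin{cor}
The least $h$ for which there is an infinite exotic family of rational homology balls, each built from at most $h$ handles, is $h=3$.
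\end{cor}

\begin{proof}
A rational homology ball has Euler characteristic $1$, so its handle decompositions have an odd number of handles. With one handle it is $B^4$.
\end{proof}

\begin{remark}
Our invariants live in a double cover, so the argument says nothing about Mazur manifolds. We do not know whether an infinite exotic family of traces exists for winding number $1$, or for any winding number not divisible by $4$.
\end{remark}

\subsection{Twisting about a Klein bottle}
We begin with a relative statement.

\begin{thm}\label{thm:relative}
For every $k\geq1$ there are a trace $W$ of a knot of winding number $4k$, a Klein bottle in $\bdry W$, and a twist $f$ along the torus bounding a neighborhood of this Klein bottle, such that
\begin{enumerate}
\item $f$ extends to a homeomorphism of $W$, and
\item no non-zero power of $f$ extends to a diffeomorphism of $W$.
\end{enumerate}
\end{thm}

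This is proved in Sections~\ref{sec:seed} and~\ref{sec:extend}. Torus twists play the same role in Gompf's corks \cite{gompf}. Our twist is related to Osoinach's annulus twist \cite{osoinach}, in the form used by Teragaito \cite{teragaito}. In the double cover of $W$ it becomes a surgery on a torus, and we detect it by the method of Fintushel--Park--Stern \cite{fps}. Distinguishing smooth structures by passing to a double cover is an old device; see \cite{llp} for a recent use.

\subsection{Breaking symmetry without adding handles}
To pass from Theorem~\ref{thm:relative} to Theorem~\ref{thm:main} we follow the plan of Akbulut--Ruberman \cite{ar}, and glue an invertible cobordism to $W$ by the maps $f^m$. The new issue is that a single cobordism must add no handles for all of these gluings at once.

We infect $\bdry W$ along a curve $\eta$ with a doubly slice knot. This adds no handles if $f^m(\eta)$ is an unknot in $S^1\times S^2$. To arrange that for all $m$, we find an $f$--invariant once-punctured torus containing the belt circle of the $2$--handle. Surgery along any essential curve in a once-punctured torus, with the surface framing, compresses it to a disk. (The same fact underlies the lens space surgeries on curves in genus one fibers, in $S^3$ \cite{berge} and in $S^1\times S^2$ \cite{yamada,bbl}.) We take $\eta$ to be a band sum of two copies of the boundary of this punctured torus. The twist moves only the band, and a band sum of two disks is a disk wherever the band goes.

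\subsection{Conventions and quoted results}\label{sec:notation}
Manifolds and maps are smooth unless we say otherwise. We write $X_J$ for the exterior of a knot $J\subset S^3$, and $\Mod(Y)$ for the group of isotopy classes of diffeomorphisms of $Y$. A diffeomorphism of $\bdry W$ {\em extends} if it is the restriction of a diffeomorphism of $W$. Those that extend form a subgroup of $\Mod(\bdry W)$.

\subsubsection{Torus twists}
Let $T$ be a torus in a $3$--manifold with collar $T\times[0,1]$, and let $\gamma\in H_1(T)$. The {\em twist along $T$ in the direction $\gamma$} is $(p,t)\mapsto(p+t\gamma,t)$ on the collar and the identity elsewhere. Up to isotopy it is additive in $\gamma$. Suppose a compact submanifold bounded by tori carries a circle action. Rotating it through a full turn shows:
\begin{itemize}
\item[($\ast$)] The product of the twists along its boundary tori, co-oriented outward, in the direction of the orbits is isotopic to the identity.
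\end{itemize}

\subsubsection{Stein domains}
Attaching $2$--handles to a Stein domain along a Legendrian link, with framings one less than the contact framings, gives a Stein domain \cite{eliashberg,gompfstein}. Every Stein domain, with its exact symplectic form, embeds symplectically in a closed symplectic $4$--manifold \cite{lm}.

\subsubsection{Seiberg--Witten invariants}
For a closed oriented $4$--manifold $Z$ with $b^+\geq2$, put $\|Z\|=\sum_\s|\SW(Z,\s)|$. This is finite, and is invariant under orientation preserving diffeomorphisms.

\begin{thm}[Taubes \cite{taubes1,taubes2}]\label{thm:taubes}
Let $(Z,\omega)$ be a closed symplectic $4$--manifold with $b^+\geq 2$ and canonical spin$^c$ structure $\s_\omega$. Then $\SW(Z,\s_\omega)=\pm1$. If $0\neq e\in H^2(Z;\Z)$ and $\SW(Z,\s_\omega+e)\neq0$, then $e\cdot[\omega]>0$.
\end{thm}

\begin{thm}[Morgan--Mrowka--Szab\'o \cite{mms}]\label{thm:mms}
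Let $Z^\circ$ be a compact oriented $4$--manifold with boundary $T^3$ and $b^+\geq2$, and let $\s$ be a spin$^c$ structure on it with $c_1(\s)$ zero on the boundary. For primitive $\gamma\in H_1(T^3)$, let $Z(\gamma)$ be the filling of $Z^\circ$ by $T^2\times D^2$ in which $\gamma$ bounds a disk. Let $S(\gamma)$ be the sum of the Seiberg--Witten invariants of the spin$^c$ structures on $Z(\gamma)$ that restrict to $\s$. Then, for suitable homology orientations, $S$ is the restriction of a linear function on $H_1(T^3)$.
\end{thm}

\section{A rational homology ball with a Klein bottle in its boundary}\label{sec:seed}

Fix $k\geq1$ from now on.

\subsection{A disk bundle over the Klein bottle}
Give $\wt E=T^2\times D^2$ coordinates $x,y\in\R/\Z$ and $z\in D^2\subset\mathbb{C}$. The involution
\[ \iota(x,y,z)=(-x,\,y+\tfrac12,\,\bar z) \]
is free and preserves orientation. Its quotient $E$ is an oriented disk bundle over the Klein bottle, and
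\[ \pi_1(E)=\langle c,w \mid wcw^{-1}=c^{-1}\rangle. \]
Here $c$ is the $x$--circle and $d=w^2$ is the $y$--circle.

On $G=\bdry E$ write $z=e^{i\theta}$. For $0<t<\pi$ the set $\{|\theta|=t\}$ is a torus. We identify it with $T^2\times\{e^{it}\}$, so $c,d$ is a basis of its homology. The sets
\[ N_+=\{|\theta|\leq \pi/4\} \quad\text{and}\quad N_-=\{3\pi/4\leq|\theta|\leq\pi\} \]
are twisted $I$--bundles over Klein bottles. Put $T=\bdry N_+$ and $T'=\bdry N_-$. Translation in $y$ is a circle action on each of $N_\pm$, with orbit $d$ on the boundary.

Let $F\subset G$ be the image of $\{y=0\}$. It is a torus with coordinates $(x,\theta)$, and it contains the circle $K^*=\{x=y=0\}$. Let $v$ be the curve
\[ (x,y,\theta)=\left(\tfrac1{4k}+t,\ kt,\ \tfrac\pi2\right),\qquad t\in\R/\Z, \]
of class $c+kd$. It meets $F$ in $2k$ points, $k$ on each of the circles $\theta=\pm\pi/2$, and their $x$--coordinates are odd multiples of $1/4k$. It meets the surface $\{x=0\}$ in exactly one point.

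\subsection{The ball $W$ and the twist $f$}
Let $J$ be the connected sum of $r\geq2$ copies of the positive untwisted Whitehead double of the right-handed trefoil. We fix $r$ in Lemma~\ref{lem:stein}. The knot $J$ has Alexander polynomial $1$, so it is topologically slice \cite{fq}. Each summand has a Legendrian representative with $tb=1$, so $J$ has one with $tb=2r-1$.

Give $v$ the framing $-1$ relative to the torus $\{|\theta|=\pi/2\}$. Tie $J$ into $v$ in a small ball disjoint from $F$ and from $\{x=0\}$, and carry the framing along using the zero framing of $J$. Let $W$ be $E$ with a $2$--handle $h$ attached along the resulting knot $v\#J$, and let $Y=\bdry W$.

\begin{lemma}\label{lem:handles}
$W$ is the trace of a knot of winding number $4k$. The belt circle of its $2$--handle is $K^*$, so surgery on $K^*\subset Y$ with the framing given by $F$ produces $S^1\times S^2$.
\end{lemma}

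\begin{proof}
The circles $\{x=0\}$ and $\{y=0\}$ in the Klein bottle meet once and cut it into a disk. So $E=E^\circ\cup h_K$, where $h_K$ is a $2$--handle whose cocore is the disk fiber over their intersection point, and $E^\circ$ consists of a $0$--handle and two $1$--handles. The cocores of these $1$--handles lie over the two circles. The belt circle of $h_K$ is $K^*$, and its framing is given by nearby fibers, hence by $F$.

The knot $v\#J$ misses $K^*$ and meets the belt sphere over $\{x=0\}$ exactly once. Thus $h$ cancels a $1$--handle, $B=E^\circ\cup h$ is diffeomorphic to $S^1\times B^3$, and $W=B\cup h_K$. Finally
\[ \pi_1(W)=\langle c,w\mid wcw^{-1}c,\ cw^{2k}\rangle=\langle w\mid w^{4k}\rangle.\qedhere \]
\end{proof}

Let $Q$ be the region between $T$ and $T'$ in $G$, with an open neighborhood of $v$ removed. Since $v,d$ is a basis of $H_1(T)$, $Q$ is the product of a pair of pants and a circle, with fiber $v$. Integral surgery on a connected sum glues the two knot exteriors together, matching their meridians. Therefore
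\begin{equation}\label{eq:pieces}
Y=N_+\cup_T Q\cup_{T'}N_-\ \cup_{T''}X_J ,
\end{equation}
where $T''$ is the third boundary torus of $Q$ and the meridian of $J$ is glued to the meridian of $v$. We may regard $X_J$ as lying in the ball where $J$ was tied. The pieces are irreducible and the tori are incompressible, so $Y$ is irreducible.

Choose an odd smooth function $\rho\colon[-\pi,\pi]\to\R$ that equals $0$ near $[0,\pi/8]$ and $1$ near $[\pi/4,\pi]$. The diffeomorphism
\[ \wt f(x,y,\theta)=(x+\rho(\theta),\,y,\,\theta) \]
of $\bdry\wt E$ commutes with $\iota$. It descends to a diffeomorphism $f$ supported in the interior of $N_+$, which we regard as a diffeomorphism of $Y$. It is the twist along $T$ in the direction $c$.

\section{Extending the twist}\label{sec:extend}

Lemmas~\ref{lem:handles} and~\ref{lem:top} together with Proposition~\ref{prop:smooth} prove Theorem~\ref{thm:relative}.

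\subsection{The topological extension}

\begin{lemma}\label{lem:top}
The twist $f$ is the restriction of a homeomorphism of $W$.
\end{lemma}

\begin{proof}
Let $W'$ be $E$ with a $2$--handle attached along the framed knot $v$ itself. Surgery on $v$ with this framing amounts to cutting $G$ along $\{|\theta|=\pi/2\}$ and regluing by a Dehn twist about $v$. Hence $T$ splits $\bdry W'$ into two twisted $I$--bundles, whose circle actions have orbits $d$ and $d\pm v$ on $T$. These classes generate $H_1(T)$. By ($\ast$), every twist along $T$ is isotopic to the identity in $\bdry W'$. So $f$ extends over $W'$.

Write $W=E\cup(G\times I)\cup h$. Since $J$ is topologically slice, there is a locally flat concordance from $v\times0$ to $(v\#J)\times1$ that lies in $N(v)\times I$ and preserves the framing. Its union with the core of $h$ is a locally flat disk, which has a normal bundle \cite{fq}. The union of $E$ with a thin tubular neighborhood of this disk is a topologically embedded copy of $W'$ in the interior of $W$. The closure of its complement contains $N_+\times I$. Define the homeomorphism to be the extension above on $W'$, to be $f\times\id$ on $N_+\times I$, and to be the identity elsewhere.
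\end{proof}

\subsection{The double cover}
The unique connected double cover $\wt W$ of $W$ is $\wt E$ with $2$--handles attached along the two lifts of $v\#J$. Its boundary is connected. Let $\mu$ be the class of the $\theta$--circle in the $3$--torus $\{|z|=\frac12\}$. For a primitive class $\gamma$ in this $3$--torus, let $\wt W(\gamma)$ be the result of removing $\{|z|<\frac12\}$ from $\wt W$ and gluing in $T^2\times D^2$ so that $\gamma$ bounds a disk. These manifolds all have boundary $\bdry\wt W$, and $\wt W(\mu)=\wt W$.

\begin{lemma}\label{lem:stein}
If $r$ is large enough, then $\wt W(c)$ is a Stein domain whose first Chern class vanishes on the new copy of $T^2\times D^2$.
\end{lemma}

\begin{proof}
The manifold $\wt W(c)$ is $T^2\times D^2$ with two $2$--handles. Their attaching link comes from a framed link $L$, independent of $r$, by tying $J$ into each component. Give $T^2\times D^2$ the Stein structure of the cotangent disk bundle of $T^2$, which has $c_1=0$. This can be done for either orientation, since $T^2\times D^2$ has an orientation reversing diffeomorphism.

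Fix a Legendrian representative of $L$. Summing a component with a Legendrian $J$ having $tb=2r-1$ raises its contact framing by $2r$ relative to the framing of the handle. For large $r$ both contact framings exceed the handle framings. After stabilizing, each exceeds it by exactly one.
\end{proof}

Fix such an $r\geq 2$.

\begin{prop}\label{prop:smooth}
If $j\neq0$, then $f^j$ does not extend over $W$.
\end{prop}

\begin{proof}
Take the boundary connected sum of $\wt W(c)$ with a Stein domain having $b^+\geq2$, and embed the result in a closed symplectic manifold $(Z,\omega)$. Write $Z=\wt W(c)\cup V$, so that $b^+(V)\geq2$, and put $Z(\gamma)=\wt W(\gamma)\cup V$. These are the fillings of a single manifold $Z^\circ$ with boundary $T^3$. Let $\s$ be the restriction of $\s_\omega$ to $Z^\circ$. By Lemma~\ref{lem:stein}, Theorem~\ref{thm:mms} applies to $\s$.

The spin$^c$ structures on $Z(c)=Z$ that restrict to $\s$ differ from $\s_\omega$ by multiples of the Poincar\'e dual of the core of $T^2\times D^2$. This torus has zero area, because $\omega$ is exact on $\wt W(c)$. Theorem~\ref{thm:taubes} therefore gives $S(c)=\pm1$, and Theorem~\ref{thm:mms} gives
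\begin{equation}\label{eq:growth}
\|Z(\mu+nc)\|\ \geq\ |S(\mu+nc)|\ \geq\ |n|-|S(\mu)| \qquad\text{for all } n\in\Z .
\end{equation}

The support of $\wt f$ misses the attaching circles. So $\wt f$ extends radially over $\{\frac12\leq|z|\leq1\}$, and by the identity over the two $2$--handles. It sends $\mu$ to $\mu+2c$, since $\rho(\pi)-\rho(-\pi)=2$. Thus for each $n$ there is a diffeomorphism $\wt W\to\wt W(\mu+2nc)$ that restricts to $\wt f^{\,n}$ on the boundary.

Suppose $f^j$ extends over $W$. Lift the extension to $\wt W$, and compose with the deck transformation if necessary. Then $\wt f^{\,j}$ extends over $\wt W$, and so do its powers. Hence $\wt W(\mu+2jnc)$ is diffeomorphic to $\wt W$ by a map that is the identity on the boundary, and $Z(\mu+2jnc)\cong Z(\mu)$ for every $n$. This contradicts \eqref{eq:growth}.
\end{proof}

\section{Knots from a once-punctured torus}\label{sec:knots}

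\subsection{Infection by a doubly slice knot}
Let $R$ be the knot $9_{46}$. It is hyperbolic, and it is doubly slice \cite{sumners}. That is, there are concordances $\mathcal C$ from the unknot to $R$, and $\overline{\mathcal C}$ from $R$ to the unknot, whose concatenation is a product.

Let $\gamma$ be a framed knot in a closed oriented $3$--manifold $M$. Form $C_M(\gamma)$ by gluing the exterior of $\mathcal C$ to $(M-N(\gamma))\times I$ along $T^2\times I$. In the gluing, the meridian of $\mathcal C$ goes to the framing of $\gamma$, and its longitude goes to the meridian of $\gamma$. The exterior of the unknot restores $N(\gamma)$ at the bottom. So $C_M(\gamma)$ is a homology cobordism from $M$ to $(M-N(\gamma))\cup X_R$. Define $\overline C_M(\gamma)$ in the same way from $\overline{\mathcal C}$.

\begin{lemma}\label{lem:infection}\
\begin{enumerate}
\item $C_M(\gamma)\cup\overline C_M(\gamma)$ is diffeomorphic to $M\times[0,2]$ by a map that is the identity on the bottom and on $(M-N(\gamma))\times[0,2]$.
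\item If $\gamma$ bounds an embedded disk in $M$ that induces its framing, then $C_M(\gamma)\cong M\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of the concatenated concordance is the product of a solid torus and an interval, which gives (1).

For (2), first let $M=S^3$. Then $(M-N(\gamma))\times I$ is glued in as the tubular neighborhood of $\mathcal C$, so $C_M(\gamma)=S^3\times I$. In general $\gamma$ lies in a ball. Then $C_M(\gamma)$ is the sum of $M\times I$ and $C_{S^3}(\gamma)=S^3\times I$ along arcs running from bottom to top. Any such arc in $S^3\times I$ is isotopic to a vertical one, so the sum is $M\times I$.
\end{proof}

\subsection{The curve $\eta$}
Let $\Delta\subset F$ be the rectangle
\[ \tfrac1{8k}\leq x\leq1-\tfrac1{8k},\qquad \tfrac\pi4\leq\theta\leq\tfrac{7\pi}4 . \]
It contains $v\cap F$ in its interior and misses $K^*$. Thus $\Sigma=F-\operatorname{int}\Delta$ is a once-punctured torus in $Y$, and $K^*$ is a non-separating curve in it. Its boundary $\beta$ lies in $Y_-=Y-\operatorname{int}N_+$ and passes through the point $p=(\frac12,0,\frac\pi4)\in T$.

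For small $s>0$, thicken $\Sigma$ in the $y$--direction to $U=\Sigma\times[-s,s]\subset Y$. The twist $f$ only changes the coordinate $x$, and only where $|\theta|<\pi/4$. Hence
\begin{equation}\label{eq:invariant}
f(U)=U,\quad\text{and $f$ is the identity near }\beta\times[-s,s].
\end{equation}

Let $\delta\subset N_+$ be the straight segment from $(\frac12,s,\frac\pi4)$ to $(\frac12,\frac12-s,-\frac\pi4)$. Applying $\iota$ to the second point shows that $\delta$ joins $p\times\{s\}$ to $p\times\{-s\}$. Its interior misses $U$. Close $\delta$ up with $p\times[-s,s]$ to get a loop $a\in\pi_1(N_+,p)$. This loop advances $y$ by $\frac12$. So $a\notin\pi_1(T)$, $aca^{-1}=c^{-1}$, and $a^2=d$.

Thicken $\delta$ to a band $D\subset N_+$ joining $\beta\times\{s\}$ to $\beta\times\{-s\}$. Define $\eta$ to be the boundary of the surface
\[ (\Sigma\times\{s\})\cup D\cup(\Sigma\times\{-s\}), \]
framed by that surface. After adding a half twist to $D$ if necessary, $\eta$ represents the conjugacy class of
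\begin{equation}\label{eq:eta}
\beta\,a\,\beta\,a^{-1}\in\pi_1(Y,p).
\end{equation}

By Lemma~\ref{lem:handles}, $W=B\cup h_K$ with $B\cong S^1\times B^3$, and $M=\bdry B$ is obtained from $Y$ by surgery on $K^*$ with the framing given by $\Sigma$.

\begin{lemma}\label{lem:unknot}
For every $m\in\Z$, the framed knot $f^m(\eta)$ misses $K^*$ and bounds an embedded disk in $M$ that induces its framing.
\end{lemma}

\begin{proof}
The surgery takes place in the interior of $U$. Let $U^*\subset M$ be the result of performing it on $U$. It compresses $\Sigma\times\{0\}$ to a properly embedded disk in $U^*$. Pushing this disk to both sides gives disjoint disks $D_\pm\subset U^*$ that agree with $\Sigma\times\{\pm s\}$ near their boundaries.

By \eqref{eq:invariant}, $f^m(\eta)$ is the band sum of $\beta\times\{s\}$ and $\beta\times\{-s\}$ along $f^m(D)$, and this band meets $U$ only in its ends. So $D_+\cup f^m(D)\cup D_-$ is an embedded disk bounded by $f^m(\eta)$. Near its boundary it agrees with the surface that frames $f^m(\eta)$.
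\end{proof}

\subsection{The manifolds $W_m$}
Put $C=C_Y(\eta)$, and let $Y'=(Y-N(\eta))\cup X_R$ be its top. Define
\[ W_m=W\cup_{f^m}C, \]
where the bottom of $C$ is glued to $\bdry W$ by $f^m$. Every $W_m$ has boundary $Y'$.

\begin{prop}\label{prop:traces}
The manifolds $W_m$ are all homeomorphic, and each is the trace of a knot of winding number $4k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:top}, $f^m$ is the restriction of a homeomorphism of $W$. Together with the identity of $C$, this gives a homeomorphism $W_0\to W_m$.

Next, $f^m\times\id$ identifies $C$ with $C_Y(f^m\eta)$, so $W_m\cong W\cup C_Y(f^m\eta)$. Since $f^m(\eta)$ misses $K^*$, this cobordism is a product near $K^*$. We may therefore attach $h_K$ after it instead of before it:
\[ W_m\cong B\cup C_M(f^m\eta)\cup h_K . \]
By Lemmas~\ref{lem:unknot} and~\ref{lem:infection}(2), $B\cup C_M(f^m\eta)\cong S^1\times B^3$. So $W_m$ is a trace. As $C$ is a homology cobordism, $H_1(W_m)\cong H_1(W)\cong\Z/4k$, which determines the winding number.
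\end{proof}

\section{Distinguishing the traces}\label{sec:distinct}

We use the uniqueness of the JSJ decomposition \cite{js,johannson}, and Waldhausen's theorem that homotopic diffeomorphisms of Haken manifolds are isotopic \cite{waldhausen}, which we apply to orientation preserving maps.

\subsection{Symmetries of $Y$}
Let $\Gamma\subset\Mod(Y)$ consist of the classes of $f^jg$, where $j\in\Z$ and $g$ is supported in $X_J$. This is a subgroup, since $f$ commutes with every such $g$.

\begin{lemma}\label{lem:mcg}
The subgroup $\Gamma$ has finite index in $\Mod(Y)$. Every diffeomorphism of $Y$ supported in $X_J$ extends over $W$.
\end{lemma}

\begin{proof}
Each of $N_\pm$ has exactly two Seifert fibrations, with fibers $c$ and $d$. The fibration of $Q$ is unique, and its fiber $v=c+kd$ is neither of these. As $J$ is composite, the JSJ piece of $X_J$ that contains $T''$ is fibered by meridians, which are not fibers of $Q$. So $N_+$, $Q$ and $N_-$ are JSJ pieces of $Y$.

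It follows that the classes in a finite index subgroup of $\Mod(Y)$ have orientation preserving representatives $\phi$ that preserve each of the four pieces of \eqref{eq:pieces}. The Klein bottle group has finite outer automorphism group. After passing to a further finite index subgroup, $\phi$ is isotopic to the identity on $N_+$ and on $N_-$.

Then $\phi$ acts trivially on $H_1(T)$ and $H_1(T')$, which together generate $H_1(Q)$. We may take $\phi|_Q$ to preserve the fibration. The induced map of the pair of pants preserves orientation and each boundary circle, so it is isotopic to the identity. What remains is a vertical map, and this is determined up to isotopy by its action on $H_1(Q)$. So $\phi|_Q$ is isotopic to the identity. Consequently $\phi$ is isotopic to a product of a twist along $T$, a twist along $T'$, and a map supported in $X_J$.

By ($\ast$) for $N_\pm$, the twists along $T$ and $T'$ in the direction $d$ are trivial. So every twist along $T$ is a power of $f$, and every twist along $T'$ is a power of the twist in the direction $v$. By ($\ast$) for $Q$, the latter is the product of $f^{\pm1}$ and a twist along $T''$, which may be supported in $X_J$. Hence $\phi\in\Gamma$.

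A diffeomorphism supported in $X_J$ can be viewed as a diffeomorphism of $G$ that is supported in a ball and is the identity near $v\#J$. It is isotopic to the identity of $G$ \cite{cerf}. So it extends over $E$, and then by the identity over $h$.
\end{proof}

\subsection{The twist moves $\eta$}
Let $P=\pi_1(T,p)$, so that $\pi_1(Y)=\pi_1(N_+)*_P\pi_1(Y_-)$.

\begin{lemma}\label{lem:beta}
$P\cap\beta P\beta^{-1}=\{1\}$. In particular $\beta\notin P$.
\end{lemma}

\begin{proof}
Join $p$ to $T'$ by an arc in $Q$, and let $P'=\pi_1(T')\subset\pi_1(Q)$. The curve $\beta$ leaves $Q$ only along two parallel segments, each of which crosses $N_-$ and meets its Klein bottle once. Between these crossings, $\beta$ runs around the $k$ points of $v\cap F$ with $\theta=3\pi/2$. Hence
\[ \beta=q_1\,b\,q_2\,b^{-1}q_3,\qquad q_i\in\pi_1(Q),\quad b\in\pi_1(N_-)-P', \]
where $q_2$ is homologous in $Q$ to $\pm k$ meridians of $v$. The meridian of $v$ generates $H_1(Q)/H_1(T')\cong\Z$, so $q_2\notin P'$.

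Consider the Bass--Serre tree of the splitting \eqref{eq:pieces}. Let $u$ be the vertex with stabilizer $\pi_1(Q)$, and let $e$ and $e'$ be the edges at $u$ with stabilizers $P$ and $P'$. The edges
\[ e,\quad q_1e',\quad q_1be',\quad q_1bq_2e',\quad q_1bq_2b^{-1}e',\quad \beta e \]
form a path. It does not backtrack, because $b,q_2\notin P'$ and $e,e'$ lie in different orbits. An element $\zeta\in P\cap\beta P\beta^{-1}$ fixes $e$ and $\beta e$, and so fixes this whole path. In particular $\zeta$ fixes two distinct edges at $u$, and two distinct edges at $q_1bu$.

The group $\pi_1(Q)$ is the product of a free group and its center $\langle v\rangle$, and the stabilizers of two distinct edges at $u$ meet in exactly this center. Therefore $\zeta\in\langle v\rangle\cap b\langle v\rangle b^{-1}$. In $P'$ we have $v=c+kd$ and $bvb^{-1}=-c+kd$, and these are linearly independent. So $\zeta=1$.
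\end{proof}

\begin{lemma}\label{lem:moves}
If $j\neq0$, the oriented curves $f^j(\eta)$ and $\eta$ are not freely homotopic in $Y$.
\end{lemma}

\begin{proof}
The twist fixes $\pi_1(Y_-)$ and acts on $\pi_1(N_+)$ as conjugation by $c^{\pm1}$. By \eqref{eq:eta}, $f^j(\eta)$ represents $\beta a_j\beta a_j^{-1}$, where $a_j=c^{\pm2j}a$. This word and \eqref{eq:eta} are cyclically reduced of length four in the amalgam.

If they are conjugate, then one is the conjugate by an element of $P$ of a cyclic permutation of the other \cite[Theorem 4.6]{mks}. Comparing syllables, there are $\epsilon=\pm1$ and $\zeta_0,\dots,\zeta_3\in P$ with
\[ \beta=\zeta_0\beta\zeta_1^{-1},\qquad a_j=\zeta_1a^\epsilon\zeta_2^{-1},\qquad \beta=\zeta_2\beta\zeta_3^{-1}. \]
Lemma~\ref{lem:beta} forces $\zeta_1=\zeta_2=1$. So $c^{\pm2j}=a^{\epsilon-1}$, which is $1$ or $d^{-1}$. As $c,d$ is a basis of $P$, this gives $j=0$.
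\end{proof}

\subsection{Counting diffeomorphism types}

\begin{prop}\label{prop:distinct}
No infinite set of the manifolds $W_m$ consists of mutually diffeomorphic manifolds.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:moves}, $\eta$ is homotopically essential in the irreducible manifold $Y$, so its exterior is irreducible. The exterior is not a solid torus, since $\pi_1(Y)$ is not cyclic. Thus $Y'$ is irreducible and the hyperbolic manifold $X_R$ is one of its JSJ pieces. As $\Mod(X_R)$ is finite, the classes in $\Mod(Y')$ with a representative that is the identity on $X_R$ form a subgroup $\Gamma'$ of finite index. For such a representative $\phi$, let $\bar\phi$ be the diffeomorphism of $Y$ that agrees with $\phi$ on $Y-N(\eta)$ and is the identity on $N(\eta)$.

Suppose infinitely many $W_m$ are diffeomorphic to one of them, and choose such diffeomorphisms. Infinitely many of their boundary maps lie in a single coset of $\Gamma'$. Compose these diffeomorphisms with the inverse of one of them, and isotope. We obtain an index $m_0$ and, for infinitely many $m$, a diffeomorphism $\Phi_m\colon W_m\to W_{m_0}$ whose boundary map $\phi_m$ is the identity on $X_R$.

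By Lemma~\ref{lem:mcg} there are two such indices $m\neq n$ with $\bar\phi_n^{-1}\bar\phi_m\in\Gamma$. Put $\Phi=\Phi_n^{-1}\Phi_m\colon W_m\to W_n$, and let $\phi$ be its boundary map. Then $\bar\phi$ is isotopic to $f^jg$ for some $j\in\Z$ and some $g$ supported in $X_J$. Both $\bar\phi$ and $g$ fix $\eta$ pointwise, so $f^j(\eta)$ is freely homotopic to $\eta$. Lemma~\ref{lem:moves} gives $j=0$.

Attach $\overline C_Y(\eta)$ to both $W_m$ and $W_n$. Extend $\Phi$ over it by $\phi\times\id$ on $(Y-N(\eta))\times I$, and by the identity on the exterior of $\overline{\mathcal C}$. By Lemma~\ref{lem:infection}(1), the result is a diffeomorphism
\[ W\cup_{f^m}(Y\times[0,2])\longrightarrow W\cup_{f^n}(Y\times[0,2]) \]
that restricts to $\bar\phi$ on the boundary. Absorbing the collars, we find that $f^n\bar\phi f^{-m}$ extends over $W$. This map is isotopic to $f^{n-m}g$, and $g$ extends by Lemma~\ref{lem:mcg}. So $f^{n-m}$ extends over $W$, contradicting Proposition~\ref{prop:smooth}.
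\end{proof}

\end{document}
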